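# Exact asymptotics of self-diffusion in freely cooling granular gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a tagged particle in a gas of inelastic hard spheres obeying the homogeneous Boltzmann equation, without Maxwellian, Sonine or weak-dissipation approximations. For every dependence of the restitution coefficient on the impact speed, the displacement is asymptotically Gaussian, and its variance lies between two universal multiples of the number of collisions. For viscoelastic particles the mean-square displacement equals $At^{1/6}+B\log t+C_0+O(t^{-1/6})$. We obtain exact expressions for $A$ and $B$, which do not depend on the initial state, and prove that the trajectory converges to scaled Brownian motion.

## I. Introduction

A force-free granular gas cools homogeneously before it forms clusters [1]. Its particles slow down during this stage, so they spread more slowly than in a molecular gas. How much more slowly depends on the collision law.

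Consider identical smooth spheres of unit mass. Let $v,w$ be the velocities of a colliding pair, $u=v-w$, and let $n$ be the unit vector joining the centers. With the impact speed $z=u\cdot n>0$,

$$
v'=v-rn,\qquad w'=w+rn,\qquad r=r(z)=\tfrac12[1+\epsilon(z)]\,z. \tag{1}
$$

We allow the restitution coefficient $\epsilon$ to be **any Borel function with values in $[0,1]$**. Of special interest are laws satisfying, as $z\to0$,

$$
\epsilon(z)=1-az^\gamma+\kappa a^2z^{2\gamma}+O(z^{(2+\eta)\gamma}), \tag{2}
$$

with $a>0$, $0<\gamma<1$ and $0<\eta\le1$. Viscoelastic spheres have $\gamma=1/5$, $\kappa=3/5$, $\eta=1$ [2].

Brilliantov and Pöschel [3] found that the mean-square displacement grows as $\log t$ for constant $\epsilon<1$, and as $t^{1/6}$ with a logarithmic correction for viscoelastic spheres. They assumed Maxwellian velocities and an exponential velocity correlation function. Later work used the Green–Kubo, Chapman–Enskog and random-walk methods, evaluated by truncation [4–6]. Bodrova et al. [7] proposed scaled Brownian motion and its underdamped version as effective models.

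The rigorous literature concerns the velocity distribution. Mischler and Mouhot proved the cooling law for constant $\epsilon$, and stability of the self-similar state for $\epsilon$ near one [8]. Alonso and Lods treated monotone, regular laws $\epsilon(z)$ and proved that smooth viscoelastic solutions become Maxwellian [9]. A Brownian limit is known for elastic spheres at equilibrium [10]. We know of no corresponding theorem for a cooling gas.

We measure lengths in units of $(\pi\sigma_0^2n_0g_2)^{-1}$, where $\sigma_0$ is the diameter, $n_0$ the number density and $g_2$ the contact value of the pair distribution. Write $\langle\varphi,F\rangle=\int\varphi\,dF$. The homogeneous Boltzmann equation is

$$
\frac d{dt}\langle\varphi,f_t\rangle=\langle L[f_t,\epsilon]\varphi,f_t\rangle,\qquad
L[G,\epsilon]\varphi(v)=\frac1\pi\int G(dw)\int dn\,z_+\,[\varphi(v')-\varphi(v)]. \tag{3}
$$

The initial state $f_0$ is any probability measure on $\mathbb R^3$ with zero mean, positive temperature and finite moments of all orders. It may be anisotropic or singular. Throughout, $f_t$ is a solution whose moments are bounded on finite time intervals. (The usual construction by truncating the collision rate requires no regularity of $\epsilon$.)

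The tagged velocity $V(t)$ is the jump process with generator $L[f_t,\epsilon]$ and initial law $f_0$. Its displacement, the covariance of the displacement and the mean number of collisions are

$$
X(t)=\int_0^tV\,dt',\qquad \Sigma(t)=\mathbb E\,X\otimes X,\qquad
\mathcal N(t)=\int_0^tdt'\iint|u|\,f_{t'}(dv)f_{t'}(dw). \tag{4}
$$

Our aim is to find the long-time law of $X$ from (3) with no further approximation. In Sec. II we show that the rescaled velocity loses its memory exponentially fast, uniformly in $\epsilon$. In Sec. III we deduce Gaussian spreading for every collision law (Theorem 1), and the exact diffusion constant when slow collisions are nearly elastic (Theorem 2). Section IV gives the expansion of the mean-square displacement under (2) (Theorem 3). Section V compares the results with earlier work.

## II. Time dependence of the moments and of velocity correlations

Let $T=\theta^2=\frac13\langle|v|^2,f_t\rangle$ be the temperature. As in [4,9], introduce

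$$
s=\int_0^t\theta\,dt',\qquad U_s=V/\theta,\qquad \epsilon_s(z)=\epsilon(\theta z).
$$

Let $g_s$ be the distribution $f_t$ rescaled to unit temperature. In these variables the displacement is $X_s=\int_0^sU_\sigma d\sigma$, and $U$ has generator

$$
\mathcal A_s=L[g_s,\epsilon_s]+\zeta\,v\cdot\nabla,\qquad \zeta=-\frac{d\log\theta}{ds}. \tag{5}
$$

A collision lowers $|v|^2+|w|^2$ by $(1-\epsilon^2)z^2/2$, so

$$
\zeta=\frac1{12}\iint\frac{g_s(dv)g_s(dw)}{|u|}\int_0^{|u|}z^3\,[1-\epsilon_s(z)^2]\,dz. \tag{6}
$$

For integers $k\ge1$ put $W_k=1+|v|^{2k}$ and $\|F\|_k=\langle W_k,|F|\rangle$. The positive constants $c,C,\lambda$ may change from line to line and may depend on $k$.

### A. Moments

Put $\beta=r/z\in[\frac12,1]$. Since $v'\cdot n=(1-\beta)v\cdot n+\beta w\cdot n$, convexity gives

$$
|v'|^2\le|v|^2-\beta(v\cdot n)^2+\beta(w\cdot n)^2. \tag{7}
$$

The same holds with $v$ and $w$ exchanged.

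This yields an inequality of Povzner type (compare [11]). Take $|w|\le|v|=1$ and $y=(v\cdot n)^2$. Then $|v'|^2\le1-\beta y+|w|^2$ and $|w'|^2\le\beta y+|w|^2$. For even $p\ge4$,

$$
|v'|^p+|w'|^p-|v|^p-|w|^p\le-2\beta y(1-\beta y)+C|w|^2\le-y(1-y)+C|w|^2.
$$

Multiply by $z_+$, which differs from $(v\cdot n)_+$ by at most $|w|$, and integrate over $n$. The result is at most $-c+C|w|$. By homogeneity and symmetry, the moments $m_p=\langle|v|^p,f_t\rangle$ satisfy

$$
\dot m_p\le-c\,m_{p+1}+C\,m_pm_1. \tag{8}
$$

Momentum conservation bounds the first moment from below. Indeed,

$$
|v'|+|w'|\ge|v+w|\ge|v|+|w|-2\min(|v|,|w|),
$$

and the collision rate is $|u|\le2\max(|v|,|w|)$. The symmetrized form of (3) therefore gives

$$
\dot m_1\ge-2m_1^2,\qquad \sqrt3\,\theta\ge m_1\ge\frac{m_1(0)}{1+2m_1(0)t}. \tag{9}
$$

In particular, $\int^\infty m_1dt=\infty$ and $s\to\infty$.

Set $Y=m_p/m_1^p$. Since $m_{p+1}\ge m_p^{1+1/p}$, Eqs. (8) and (9) imply

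$$
\frac d{dt}\log Y\le m_1\,(C-cY^{1/p}).
$$

Thus $Y$ is bounded, and eventually it lies below a constant depending only on $p$. The same is then true of every moment of $g_s$.

Since $\iint|u|^2g_sg_s=6$, the Paley–Zygmund and Markov inequalities give, for a fixed $R_0$ and all $s$ beyond some $s_*$,

$$
(g_s\otimes g_s)\{|v|,|w|\le R_0,\ |u|\ge1\}\ge c,\qquad
c\le\frac{d\mathcal N}{ds}\le\sqrt6,\qquad 0\le\zeta\le\zeta_*. \tag{10}
$$

Up to Theorem 1, all constants in estimates for $s\ge s_*$ are independent of $\epsilon$ and $f_0$. The time $s_*$ is not universal and may be increased finitely many times. Upper bounds extend to earlier times with constants depending on $f_0$.

Equation (7) also gives, for $|v|\ge1$ and $\hat v=v/|v|$,

$$
|v'|^{2k}\le\left[1-\tfrac12(\hat v\cdot n)^2\right]|v|^{2k}+C|v|^{2k-2}W_k(w).
$$

Hence

$$
\mathcal A_sW_k\le-c|v|^{2k+1}+CW_k\le-W_k+C. \tag{11}
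$$

The tagged process therefore makes finitely many jumps in finite time. Its forward equation has unique solutions among signed measures with locally bounded moments: in the original variables it is a pure jump equation, which cannot increase total variation. Consequently $U_s$ has law $g_s$, and Duhamel's formula applies. We denote the transition kernel of $U$ by $P_{\sigma,s}$.

### B. Lower bound on the transition probability

The difficulty is that neither $\epsilon$ nor $g_s$ is regular. We avoid it by fixing the collision partners and impact speeds, and varying only the azimuthal angles. The trajectory depends smoothly on these angles for any $\epsilon$.

Fix an interval $[s,s+1]$ with $s\ge s_*$. Rescale velocity and time so that $\theta=1$ at its start; this leaves lengths unchanged. The interval becomes a laboratory interval $[0,\Delta]$ with $1\le\Delta\le e^{\zeta_*}$. Write $g=g_s$ and parametrize

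$$
n=\frac z{|u|}\hat u+\sqrt{1-\frac{z^2}{|u|^2}}\;m,\qquad dn=\frac{dz\,dm}{|u|},
$$

where $m$ runs over the unit circle perpendicular to $u$. With $R_1=2e^{\zeta_*}R_0$, define a kernel $J$ by

$$
J\varphi(v)=\int_{|w|\le R_1}g(dw)\int_0^{|u|}\frac{z\,dz}{\pi|u|}\int dm\;\varphi(v-r(z)n). \tag{12}
$$

On this interval the collision rate at velocity $v$ is at most $|v|+\sqrt3$. Dropping the gain term in (3) shows that $f_t\ge cg$ on $\{|w|\le R_1\}$. By (7), a path starting at $|v|\le R$ has speed at most $R+jR_1$ during $j$ collisions with such partners. On the event of exactly $j$ collisions, the joint law of their ordered times and outgoing velocities therefore dominates

$$
c_{R,j}\,dt_1\cdots dt_j\,J(v,dv_1)\cdots J(v_{j-1},dv_j). \tag{13}
$$

*The gas does not concentrate near a line.* Take a pair from the set in (10) and $z\in[\frac14,\frac12]$. Then $v'$ is uniform on a circle of radius greater than $1/10$. Given a line, project onto a direction that lies in the plane of the circle and is perpendicular to the line. The line projects to a point, and $v'$ projects to an arcsine distribution of half-width greater than $1/10$. So $v'$ is at distance at least $d_*$ from the line with probability at least $1/2$, for an absolute $d_*>0$.

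Apply this with (13), for $j=1$, on the preceding unit interval. Passing to the new temperature dilates velocities by a factor in $[1,e^{\zeta_*}]$. Thus, for every line $\ell$,

$$
g\{|w|\le R_1,\ \operatorname{dist}(w,\ell)\ge d_*\}\ge c. \tag{14}
$$

*Choice of partners.* Fix $|v|\le R$ and a small $\rho>0$. Apply (14) to a line through $v$, and cover the resulting set by $O(\rho^{-3})$ balls of radius $\rho$ centered in it. One ball, with center $w_a$, contains mass at least $c\rho^3$ of this set. Repeat with the line through $v$ and $w_a$ to obtain $w_b$. The vectors $v-w_a$ and $v-w_b$ have length at least $d_*$, and the sine of their angle is at least $d_*/(R+R_1)$.

*Eight collisions fill a ball.* Fix four partners in the first ball, followed by four in the second. Fix impact speeds $z_i\in[\rho,\frac54\rho]$, so that $l_i=r(z_i)/\rho\in[\frac12,\frac54]$.

Let $m_a(\phi)$ and $m_b(\phi)$ parametrize the unit circles perpendicular to $v-w_a$ and $v-w_b$. Carry these parametrizations to the actual collisions by the smallest rotations aligning the relative velocities. Each jump and its angular derivatives are $O(\rho)$. Hence, in the $C^1$ norm on the torus of eight angles,

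$$
\frac{v-v_8}{\rho}=\Psi(\phi)+O(\rho),\qquad
\Psi(\phi)=\sum_{i=1}^4l_im_a(\phi_i)+\sum_{i=5}^8l_im_b(\phi_i).
$$

In either group of four, each length is less than the sum of the other three. Each group can therefore form a closed, non-collinear quadrilateral. At the corresponding angles $\Psi=0$, and the range of $d\Psi$ contains two distinct planes, so it is $\mathbb R^3$.

Adjoining five of the angles to $\Psi$ gives a local diffeomorphism of $\mathbb R^8$. By the inverse function theorem, every map sufficiently $C^1$-close to $\Psi$ sends $d\phi$ to a measure that dominates a fixed multiple of Lebesgue measure on a fixed ball about zero. The possible maps $\Psi$ form a compact family, so these constants can be chosen uniformly.

Now fix $\rho$ small enough, depending only on $R$, and integrate over partners and impact speeds. We obtain

$$
J^8(v,dv')\ge c\,\mathbf 1_{|v'-v|\le c}\,dv',\qquad |v|\le R.
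$$

Use this with $R+1$ in place of $R$, and iterate along a chain of overlapping balls. Together with (13), it gives for every $R$ and $s\ge s_*$

$$
P_{s,s+1}(v,dv')\ge c_R\,\mathbf 1_{|v'|\le R}\,dv',\qquad |v|\le R. \tag{15}
$$

### C. Loss of memory

We use Harris' theorem in the form given in [12]. Suppose a Markov kernel satisfies $PW\le qW+b$ with $W\ge0$ and $q<1$. Suppose also that $P(v,\cdot)$ dominates a common measure of mass $c>0$ on $\{W\le R'\}$, for some $R'>2b/(1-q)$. Then $P$ strictly contracts measures of zero mass in a norm $\langle1+b'W,|F|\rangle$. Both $b'>0$ and the contraction factor depend only on $q,b,c,R'$.

By (11) and (15), all the kernels $P_{s,s+1}$ with $s\ge s_*$ contract the same norm by the same factor. Composing them gives

$$
\|FP_{\sigma,s}\|_k\le Ce^{-\lambda(s-\sigma)}\|F\|_k\qquad\text{whenever }\langle1,F\rangle=0. \tag{16}
$$

This estimate does not require $g_s$ to converge.

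## III. Displacement for an arbitrary restitution coefficient

### A. Gaussian spreading

We use the martingale decomposition for inhomogeneous Markov chains (see [13]). Since $\mathbb EU_s=0$, Eq. (16) shows that

$$
b_i(v)=\int_i^\infty\mathbb E[U_s\mid U_i=v]\,ds
$$

satisfies $|b_i|\le CW_1$. The vectors

$$
Y_i=X_{i+1}-X_i+b_{i+1}(U_{i+1})-b_i(U_i),\qquad i=0,1,\dots, \tag{17}
$$

are martingale differences. Their moments are bounded uniformly in $i$, as are the moments of $\sup_{i\le s\le i+1}|X_s-\sum_{j<i}Y_j|$. The largest of these remainders up to time $S$ is therefore $O(S^{1/4})$ in $L^4$. Burkholder's inequality gives $\mathbb E|X_s|^p=O(s^{p/2})$.

The conditional covariance of $Y_i$ is a function $q_i(U_i)$ with $|q_i|\le CW_2$. Apply (16) to the entries of $(q_i-\langle q_i,g_i\rangle)g_i$. It follows that the entries of $q_i(U_i)$ and $q_j(U_j)$ have covariance $O(e^{-\lambda|i-j|})$. Thus, for integer $S$,

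$$
\sum_{i<S}q_i(U_i)=\Xi(S)+O(\sqrt S)\ \text{ in }L^2,\qquad \Xi(S)=\sum_{i<S}\langle q_i,g_i\rangle.
$$

Interpolate $\Xi$ linearly. It is Lipschitz, and the covariance of $X_s$ is $\Sigma_s=\Xi(s)+O(\sqrt s)$.

Every sequence $S\to\infty$ has a subsequence along which $\Xi(S\tau)/S$ converges locally uniformly, say to $\Xi_\infty(\tau)$. The martingale invariance principle [14] requires convergence in probability of the conditional covariances, just shown, and the Lindeberg condition, which follows from the fourth moments. Along this subsequence, it gives convergence in law of paths,

$$
S^{-1/2}X_{S\tau}\Longrightarrow Z(\tau), \tag{18}
$$

where $Z$ is centered Gaussian with independent increments and covariance $\Xi_\infty(\tau)$.

It remains to exclude a degenerate covariance. Given all the $U_i$, displacements over different unit intervals are independent. For a unit vector $\xi$, therefore,

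$$
\xi\cdot\Sigma_s\xi\ge\sum_{i+1\le s}\ \inf_\Phi\mathbb E\big[\xi\cdot(X_{i+1}-X_i)-\Phi(U_i,U_{i+1})\big]^2.
$$

Keep only paths with one collision, at time $t_1\in[0,\Delta]$. Their displacement is $t_1v+(\Delta-t_1)v'$. In the lower bound (13), $t_1$ is uniform and independent of $(v,v')$. Each term with $i\ge s_*$ is thus at least

$$
c\int_{|v|\le R_0}g_i(dv)\int J(v,dv')\,[\xi\cdot(v-v')]^2\ge c'>0.
$$

The last step uses (10), $r\ge z/2$, and $\int z_+^3(\xi\cdot n)^2dn\ge c|u|^3$.

Hence $cs\le\xi\cdot\Sigma_s\xi\le Cs$ for large $s$. By (18), every subsequential limit of $\Sigma_s^{-1/2}X_s$ is standard normal. Using (10), we have proved the following.

**Theorem 1.** *There are absolute constants $0<c<C<\infty$ such that, for every restitution law, every initial state and all sufficiently large $t$,*

$$
c\,\mathcal N(t)\,I\le\Sigma(t)\le C\,\mathcal N(t)\,I. \tag{19}
$$

*Moreover, $\Sigma(t)^{-1/2}X(t)$ converges to a standard Gaussian vector, in law and with all moments.*

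By (9), $\mathbb E|X(t)|^2\ge c\log t$ for large $t$. Thus no restitution law gives slower than logarithmic spreading.

Suppose next that $1-\epsilon(z)\asymp z^\gamma$ near zero for some $\gamma\ge0$, where $\asymp$ means that the ratio lies between positive constants. Equations (6) and (10) give $\zeta\asymp\theta^\gamma$. Since $\dot\theta=-\zeta\theta^2$, we get $\theta\asymp(1+t)^{-1/(1+\gamma)}$ and

$$
\mathbb E|X(t)|^2\asymp
\begin{cases}\log t,&\gamma=0,\\ t^{\gamma/(1+\gamma)},&\gamma>0.\end{cases} \tag{20}
$$

The first case includes every constant $0\le\epsilon<1$.

### B. The diffusion constant when slow collisions are elastic

Assume now only that $\epsilon(z)\to1$ as $z\to0$. Let $M$ be the Maxwellian of zero mean and unit temperature, and write $\langle\varphi\rangle_M=\langle\varphi,M\rangle$.

If $\epsilon=1$ almost everywhere, we may take $\epsilon\equiv1$. Otherwise $\theta\to0$. Indeed, (15) bounds $g_s$ from below on every ball. A positive limit of $\theta$ would then make (6) bounded below, contradicting $\zeta=-d\log\theta/ds$. In both cases $\epsilon_s\to1$ uniformly on bounded intervals, and $\zeta\to0$.

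The moment bounds make the curves $\tau\mapsto g_{s+\tau}$ tight and weakly equicontinuous. Any limit as $s\to\infty$ solves the elastic equation for all real $\tau$, with zero mean, unit temperature and bounded moments. These moments make it a strong solution in total variation. Lu and Mouhot [15] proved that a conservative measure solution of the elastic hard-sphere equation, with positive temperature and defined for all real times, is Maxwellian. Hence $g_s\to M$ weakly, with all moments.

Let $\mathcal P$ be the class of $C^1$ functions for which $|\varphi|+|\nabla\varphi|$ is bounded by a polynomial. Call a subset bounded if one polynomial serves for all its members. Write

$$
L_0=L[M,1]=K-\nu,\qquad \nu(v)=\int|u|M(dw),\qquad K_1\varphi(v)=\int|u|\varphi(w)M(dw).
$$

The operator $L_0$ is symmetric and nonpositive in $L^2(M)$. Also $\inf\nu>0$ and $|\nabla\nu|\le1$. The substitution $v'=v-zn$ gives the classical kernel

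$$
K(v,v')=\frac{e^{-(v'\cdot n)^2/2}}{\pi\sqrt{2\pi}\,|v-v'|},\qquad n=\frac{v-v'}{|v-v'|}.
$$

Its $v$-gradient has the integrable singularity $|v-v'|^{-2}$, and $|v'\cdot n|\ge|v-v'|-|v|$. Therefore

$$
K\text{ and }K_1\text{ map }\{|\varphi|\le W_k\}\text{ into bounded subsets of }\mathcal P. \tag{21}
$$

Estimate (16), applied to the elastic gas at equilibrium, shows that $\chi=\int_0^\infty e^{\tau L_0}v\,d\tau$ is polynomially bounded. It solves the Chapman–Enskog equation and defines the elastic diffusion constant:

$$
L_0\chi=-v,\qquad d_0=\tfrac13\langle v\cdot\chi\rangle_M. \tag{22}
$$

Since $\nu\chi=K\chi+v$, we have $\chi\in\mathcal P$. By symmetry, $\chi$ is odd and $\langle\chi\otimes v\rangle_M=d_0I$.

Consider the vector measure

$$
\mathbf j_s(dv)=\mathbb E[X_s;\,U_s\in dv]=\int_0^s(vg_\sigma)P_{\sigma,s}\,d\sigma.
$$

It has zero mass, and all its norms are bounded by (16). For $\varphi\in\mathcal P$,

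$$
\frac d{ds}\langle\varphi,\mathbf j_s\rangle=\langle\mathcal A_s\varphi,\mathbf j_s\rangle+\langle\varphi v,g_s\rangle,\qquad
\frac{d\Sigma_s}{ds}=\int(v\otimes d\mathbf j_s+d\mathbf j_s\otimes v). \tag{23}
$$

Take for $\varphi$ the components of $\chi$. Then $\mathcal A_s\chi\to-v$ locally uniformly, with a common polynomial bound. Integrating (23) gives $\Sigma_s/s\to2d_0I$. This identifies every limit in (18). Finally, $\mathcal N/s\to\iint|u|MM=4/\sqrt\pi$.

**Theorem 2.** *If $\epsilon(z)\to1$ as $z\to0$, then for every initial state*

$$
S^{-1/2}X_{S\tau}\Longrightarrow\sqrt{2d_0}\,\mathcal W(\tau),\qquad
\frac{\mathbb E|X(t)|^2}{\mathcal N(t)}\longrightarrow\frac{3\sqrt\pi}2\,d_0, \tag{24}
$$

*where $\mathcal W$ is standard three-dimensional Brownian motion.*

This includes the discontinuous threshold model of [5].

## IV. Time dependence of the mean-square displacement for viscoelastic particles

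Assume (2), and put $\delta(s)=a\theta^\gamma$ and $h_s=g_s-M$. Constants may now depend on $\epsilon$ and $f_0$, and $k'$ denotes a sufficiently large index. Since $d\delta/ds=-\gamma\zeta\delta$ and $\zeta\asymp\delta$, we have $\delta\asymp(1+s)^{-1}$.

Every correction of order $\delta$ to the diffusion rate therefore contributes a logarithm. The $L^1$ bound $s^{-1/2+o(1)}$ on $h_s$, proved in [9] for smooth data, is too weak to determine it. We first obtain the required accuracy.

### A. Expansion of the collision operator

Define the measure $Q_s(F,G)$ by $\langle\varphi,Q_s(F,G)\rangle=\langle L[G,\epsilon_s]\varphi,F\rangle$, and let $Q$ be its elastic counterpart. By (7), both have $\|\cdot\|_k$ norm at most $C\|F\|_{k+1}\|G\|_{k+1}$.

In rescaled variables put $y=z-r\in[0,z/2]$. Since $\epsilon$ is bounded, (2) gives for all $z>0$

$$
y\le C\delta z^{1+\gamma},\qquad y=\tfrac12\delta z^{1+\gamma}+O(\delta^2z^{1+2\gamma}).
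$$

We claim that, uniformly for $\varphi,\psi$ in bounded subsets of $\mathcal P$,

$$
|\langle\varphi,(Q_s-Q)(F,G)\rangle|\le C\delta\|F\|_{k'}\|G\|_{k'}, \tag{25}
$$

$$
\|(Q_s-Q)(\psi M,G)\|_k\le C\delta\|G\|_{k'}, \tag{26}
$$

$$
\langle\varphi,(Q_s-Q)(\psi M,M)\rangle=\delta\langle\psi L'\varphi\rangle_M+O(\delta^2), \tag{27}
$$

where

$$
L'\varphi(v)=\frac1{2\pi}\int M(dw)\int dn\;z_+^{2+\gamma}\;n\cdot\nabla\varphi(v-zn).
$$

The loss terms cancel in all three estimates. Estimate (25) follows from the mean value theorem.

For (26), it suffices to take $G$ to be a point mass at $w$. Put $F=\psi M$. At fixed $z$ and $n$, the vector $x=v'-w$ ranges over the plane $x\cdot n=y$. Integrating over $n$ first, the gain term has at $w+x$ the density

$$
\frac1{\pi|x|}\int_0^\infty z\,\mathbf 1_{y<|x|}\int F(w+x+rn)\,dm\,dz,\qquad
n=\frac y{|x|}\hat x+\sqrt{1-\frac{y^2}{|x|^2}}\,m,
$$

where $m$ is a unit vector perpendicular to $x$. In the elastic case $y=0$ and $rn=zm$.

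We have $|rn-zm|\le y+2zy/|x|$ and $\mathbf 1_{|x|\le y}\le y/|x|$. Both $x+rn$ and $x+zm$ have nonnegative components along $\hat x$ and $m$, with sum at least $|x|+z/2$. The segment between them thus stays at distance at least $(|x|+z)/3$ from zero. Since $|F|+|\nabla F|\le Ce^{-|v|^2/4}$, the two densities differ by at most

$$
C\delta\int_0^\infty z^{2+\gamma}\Big(\frac1{|x|}+\frac{1+z}{|x|^2}\Big)
\exp\Big[-\tfrac14\Big(\tfrac{|x|+z}3-|w|\Big)_+^2\Big]dz.
$$

Its integral against $W_k(w+x)\,dx$ is at most $C\delta W_{k'}(w)$. This proves (26).

For (27), write the gain term as $\pi^{-1}\int du\,dn\,z_+\Phi(r)$, with

$$
\Phi(r)=\int H_u(v)\varphi(v-rn)\,dv,\qquad H_u(v)=\psi(v)M(v)M(v-u).
$$

Placing one derivative on each factor gives

$$
\Phi''(r)=-\int[n\cdot\nabla H_u(v)]\,[n\cdot\nabla\varphi(v-rn)]\,dv=O(e^{-|u|^2/8})
$$

for $0\le r\le|u|$. Taylor expansion at $r=z$ proves (27).

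### B. Deviation from the Maxwellian

The measure $h_s$ solves the forward equation of $\mathcal A_s$ with source $Q_s(M,g_s)-\zeta\nabla\cdot(vM)$. This source has zero mass. By (26), it equals $Q(M,h_s)+O(\delta)$ in every norm. Equation (16) gives

$$
\|h_s\|_k\le Ce^{-\lambda(s-\sigma)}+C\int_\sigma^se^{-\lambda(s-\tau)}\big[\|Q(M,h_\tau)\|_k+\delta(\tau)\big]d\tau. \tag{28}
$$

After an elastic collision, $v'$ is uniform on the sphere with diameter $[v,w]$. This law is symmetric in $v$ and $w$, so

$$
\langle\varphi,Q(M,h)\rangle=\langle(K-K_1)\varphi,h\rangle. \tag{29}
$$

By (21), the Arzelà–Ascoli theorem and the moment bounds, weak convergence of $h_s$ to zero implies $\|Q(M,h_s)\|_k\to0$. Hence $\|h_s\|_k\to0$ by (28).

To find the rate, introduce the linearized elastic operator on test functions,

$$
\mathcal L=2K-K_1-\nu.
$$

Gualdani, Mischler and Mouhot [16] proved that the semigroup generated by $F\mapsto Q(F,M)+Q(M,F)$ decays exponentially in $L^1((1+|v|)^qdv)$, for every $q>2$, on functions with zero mass, momentum and energy.

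For $p\in\mathcal P$, let $p^\perp$ be $p$ minus its $L^2(M)$ projection onto $1,v,|v|^2$. By duality, $p_\tau=e^{\tau\mathcal L}p^\perp$ satisfies $|p_\tau|\le Ce^{-\lambda\tau}W_{k'}$. Moreover,

$$
p_\tau=e^{-\nu\tau}p^\perp+\int_0^\tau e^{-\nu(\tau-\tau')}(2K-K_1)p_{\tau'}\,d\tau'.
$$

By (21), after decreasing $\lambda$, the functions $e^{\lambda\tau}p_\tau$ form a bounded subset of $\mathcal P$. This is uniform over bounded sets of $p$.

Since $h$ has zero mass, momentum and energy, differentiating $\langle p_{s-\tau},h_\tau\rangle$ in $\tau$ yields

$$
\begin{aligned}
\langle p,h_s\rangle={}&\langle p_{s-\sigma},h_\sigma\rangle
+\int_\sigma^s\big\langle p_{s-\tau},\,Q(h_\tau,h_\tau)+(Q_\tau-Q)(g_\tau,g_\tau)\big\rangle d\tau\\
&+\int_\sigma^s\zeta(\tau)\langle v\cdot\nabla p_{s-\tau},g_\tau\rangle\,d\tau.
\end{aligned} \tag{30}
$$

Take $p=(K-K_1)\varphi$ with $|\varphi|\le W_k$. Use (25) and (29), and substitute the result into (28):

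$$
\|h_s\|_k\le Ce^{-\lambda(s-\sigma)}+C\sup_{\tau\ge\sigma}\big[\|h_\tau\|_{k'}^2+\delta(\tau)\big].
$$

Let $H(\sigma)=\sup_{\tau\ge\sigma}\|h_\tau\|_1$. Hölder's inequality and the moment bounds give $\|h\|_{k'}^2\le C\|h\|_1^{3/2}$. Therefore

$$
\sup_{s\ge2\sigma}\|h_s\|_k\le C/\sigma+CH(\sigma)^{3/2}.
$$

As $H\to0$, eventually $H(2\sigma)\le C/\sigma+H(\sigma)/4$. Iteration gives $H(\sigma)=O(1/\sigma)$, and then

$$
\|h_s\|_k=O(\delta)\quad\text{for every }k. \tag{31}
$$

Next insert (2) into (6):

$$
\zeta=\iint\Big[\frac{\delta\,|u|^{3+\gamma}}{6(4+\gamma)}-\frac{(1+2\kappa)\delta^2|u|^{3+2\gamma}}{24(2+\gamma)}\Big]g_s(dv)g_s(dw)+O(\delta^{2+\eta}). \tag{32}
$$

The Maxwellian averages are $\mu_q=\iint|u|^qMM=2^{q+1}\Gamma(\frac{q+3}2)/\sqrt\pi$. By (31), $\zeta=\zeta_1\delta+O(\delta^2)$, where

$$
\zeta_1=\frac{2^{2+\gamma}\,\Gamma(2+\gamma/2)}{3\sqrt\pi}. \tag{33}
$$

Define $L_1=L'+\zeta_1v\cdot\nabla$ and return to (30) with $\sigma=s/2$. By (25), (27) and (31), the sum of its integrands is

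$$
\delta(\tau)\langle L_1p_{s-\tau}\rangle_M+O\big(\delta(s)^2e^{-\lambda(s-\tau)}\big).
$$

Also $|\delta(\tau)-\delta(s)|\le C\delta(s)^2(s-\tau)$ on this interval. We conclude that

$$
\langle p,h_s\rangle=\delta\,\omega(p)+O(\delta^2),\qquad \omega(p)=\langle L_1\psi_p\rangle_M. \tag{34}
$$

Here $\psi_p=\int_0^\infty p_\tau d\tau\in\mathcal P$ is the solution of $\mathcal L\psi_p=-p^\perp$ orthogonal to $1,v,|v|^2$.

Applying (34) to (32) gives $\zeta=\zeta_1\delta+\zeta_2\delta^2+O(\delta^{2+\eta})$, with

$$
\zeta_2=\omega(p_\zeta)-\frac{(1+2\kappa)\,\mu_{3+2\gamma}}{24(2+\gamma)},\qquad
p_\zeta(v)=\frac{\int|v-w|^{3+\gamma}M(dw)}{3(4+\gamma)}. \tag{35}
$$

### C. The displacement

Write $\mathbf j_s=\chi M+\tilde{\mathbf j}_s$. By (22), (23) and the symmetry of $L_0$, the remainder $\tilde{\mathbf j}_s$ solves the forward equation with source

$$
\mathbf R_s=(Q_s-Q)(\chi M,g_s)+Q(\chi M,h_s)-\zeta\nabla\cdot(v\,\chi M)+vh_s,
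$$

understood for each component of $\chi$. This source has zero mass and is $O(\delta)$ in every norm, by (26) and (31). Hence (16) gives $\|\tilde{\mathbf j}_s\|_k=O(\delta)$.

Equations (25) and (31) also give $|\mathcal A_s\chi+v|\le C\delta W_{k'}$. Testing with $\chi$, we find

$$
\frac d{ds}\int\chi\cdot d\tilde{\mathbf j}_s=-\int v\cdot d\tilde{\mathbf j}_s+\int\chi\cdot d\mathbf R_s+O(\delta^2).
$$

By (25), (27) and (34), the last integral equals $3d_1\delta+O(\delta^2)$, where

$$
\begin{aligned}
3d_1&=\langle\chi\cdot L_1\chi\rangle_M+\omega(p_D),\\
p_D(w)&=w\cdot\chi(w)+\frac1\pi\int M(dv)\int dn\,z_+\,\chi(v)\cdot[\chi(v-zn)-\chi(v)].
\end{aligned} \tag{36}
$$

The function $p_D$ belongs to $\mathcal P$, because the bracket vanishes at $z=0$. The trace of (23) now becomes

$$
\frac d{ds}\Big[\mathbb E|X_s|^2+2\int\chi\cdot d\tilde{\mathbf j}_s\Big]=6d_0+6d_1\delta+O(\delta^2). \tag{37}
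$$

The added term inside the brackets is $O(\delta)$.

Use $x=1/\delta$ as the independent variable. Then

$$
\frac{ds}{dx}=\frac1{\gamma\zeta_1}\Big[1-\frac{\zeta_2}{\zeta_1x}+O(x^{-1-\eta})\Big],\qquad
\frac{dt}{dx}=(ax)^{1/\gamma}\frac{ds}{dx}.
$$

Set $\alpha=\gamma/(1+\gamma)$. Integration gives

$$
\mathbb E|X|^2=\frac{6d_0}{\gamma\zeta_1}\,x+\frac{6(d_1\zeta_1-d_0\zeta_2)}{\gamma\zeta_1^2}\log x+\text{const}+O(x^{-\eta}),
$$

$$
\big[(1+\gamma)\zeta_1a^{-1/\gamma}t\big]^\alpha=x-\gamma\zeta_2/\zeta_1+O(x^{-\eta}).
$$

Eliminating $x$ gives the expansion in laboratory time. Moreover, $s(\Lambda t)/s(\Lambda)\to t^\alpha$ locally uniformly as $\Lambda\to\infty$, so this time change can be inserted into (24). We arrive at the following result.

**Theorem 3.** *Under (2), for every initial state,*

$$
\boxed{\ \mathbb E|X(t)|^2=A\,t^\alpha+B\log t+C_0+O(t^{-\alpha\eta})\ } \tag{38}
$$

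*with $\alpha=\gamma/(1+\gamma)$, a constant $C_0$, and*

$$
A=\frac{6d_0}{\alpha}\big[(1+\gamma)\zeta_1a\big]^{-1/(1+\gamma)},\qquad
B=\frac{6\,(d_1\zeta_1-d_0\zeta_2)}{(1+\gamma)\,\zeta_1^2}. \tag{39}
$$

*The numbers $d_0,\zeta_1,\zeta_2,d_1$ are given by (22), (33), (35) and (36). Neither $A$ nor $B$ depends on the initial state, and $B$ depends only on $\gamma$ and $\kappa$. As $\Lambda\to\infty$, the trajectory converges in law to scaled Brownian motion:*

$$
\Lambda^{-\alpha/2}X(\Lambda t)\Longrightarrow\sqrt{A/3}\;\mathcal W(t^\alpha). \tag{40}
$$

## V. Results and discussion

For viscoelastic spheres, Theorem 3 reads

$$
\mathbb E|X(t)|^2=36\,d_0\big(\tfrac65\zeta_1a\big)^{-5/6}t^{1/6}+B\log t+C_0+O(t^{-1/6}),\qquad
\zeta_1=\frac{2^{11/5}\Gamma(21/10)}{3\sqrt\pi}.
$$

This proves the exponent predicted in [3]. The initial dissipation need not be small, and within the homogeneous equation there is no upper limit on $t$. In our length unit, $B$ is the same number for all viscoelastic materials.

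The leading coefficient differs from the one obtained by the method of [3], which replaces $d_0$ by the Enskog value $d_E=3\sqrt\pi/8$. Indeed, the Cauchy–Schwarz inequality for the form $-L_0$ gives

$$
9=\langle|v|^2\rangle_M^2\le\langle-v\cdot L_0v\rangle_M\,\langle v\cdot\chi\rangle_M=\frac{24\,d_0}{\sqrt\pi}.
$$

Equality would require $L_0v$ to be proportional to $v$. But $L_0v=-\frac12\int|u|u\,M(dw)$ grows quadratically, so $d_0>d_E$. The classical numerical solution of (22) gives $d_0/d_E\approx1.019$ [17].

The logarithmic coefficient contains two effects absent from [3]. One is the deviation from the Maxwellian, represented by $\omega$. The other is cooling during a velocity correlation time, represented by the drift term in $L_1$. Both effects were treated in the Sonine approximation in [5]; Eqs. (35) and (36) give them without truncation.

The cooling term is substantial. If, only for comparison, one sets $\chi=d_Ev$ and drops $\omega$, Eq. (36) gives $d_1=2\zeta_1d_E^2$. The diffusion coefficient of [3] corresponds to half this value. The exact $B$ requires solving the linear equations for $\chi$ and $\psi_p$, and we have not evaluated it numerically.

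Equation (40) derives the scaled Brownian motion of [7] as a limit of the kinetic equation. Theorem 1 shows that Gaussian spreading, with variance of the order of the collision number, needs neither a Maxwellian nor a self-similar background. It covers completely inelastic, nonmonotone and discontinuous collision laws. For constant $\epsilon<1$ and arbitrary initial data we obtain the order $\log t$ and the Gaussian limit, but we do not claim that $\Sigma/\mathcal N$ converges.

All these results concern the homogeneous Boltzmann equation. Recollisions, hydrodynamic long-time tails and clustering lie outside this description and limit the time over which it applies to a real gas.

## References

[1] I. Goldhirsch and G. Zanetti, Phys. Rev. Lett. **70**, 1619 (1993).

[2] T. Schwager and T. Pöschel, Phys. Rev. E **57**, 650 (1998); R. Ramírez, T. Pöschel, N. V. Brilliantov and T. Schwager, Phys. Rev. E **60**, 4465 (1999).

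[3] N. V. Brilliantov and T. Pöschel, *Self-diffusion in granular gases*, Phys. Rev. E **61**, 1716 (2000); cond-mat/9803387.

[4] J. J. Brey, M. J. Ruiz-Montero, D. Cubero and R. García-Rojo, Phys. Fluids **12**, 876 (2000); J. W. Dufty, J. J. Brey and J. Lutsko, Phys. Rev. E **65**, 051303 (2002).

[5] N. V. Brilliantov and T. Pöschel, *Self-diffusion in granular gases: Green-Kubo versus Chapman-Enskog*, Chaos **15**, 026108 (2005); cond-mat/0506256.

[6] E. Abad, S. B. Yuste and V. Garzó, *On the mean square displacement of intruders in freely cooling granular gases*, arXiv:2112.06541; see also *Particles, trajectories and diffusion: random walks in cooling granular gases*, arXiv:2505.02777.

[7] A. Bodrova, A. V. Chechkin, A. G. Cherstvy and R. Metzler, arXiv:1501.04173; A. S. Bodrova et al., arXiv:1609.07250.

[8] S. Mischler and C. Mouhot, J. Stat. Phys. **124**, 703 (2006); Commun. Math. Phys. **288**, 431 (2009).

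[9] R. J. Alonso and B. Lods, arXiv:0911.1244; arXiv:1104.4877; *Boltzmann model for viscoelastic particles: asymptotic behavior, pointwise lower bounds and regularity*, arXiv:1306.1379.

[10] T. Bodineau, I. Gallagher and L. Saint-Raymond, Invent. Math. **203**, 493 (2016); arXiv:1305.3397.

[11] A. V. Bobylev, I. M. Gamba and V. A. Panferov, J. Stat. Phys. **116**, 1651 (2004).

[12] M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Progr. Probab. **63**, 109 (2011).

[13] S. Sethuraman and S. R. S. Varadhan, Electron. J. Probab. **10**, 1221 (2005).

[14] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986), Chap. 7, Theorem 1.4.

[15] X. Lu and C. Mouhot, *On measure solutions of the Boltzmann equation, part II: Rate of convergence to equilibrium*, arXiv:1306.0764.

[16] M. P. Gualdani, S. Mischler and C. Mouhot, *Factorization for non-symmetric operators and exponential H-theorem*, Mém. Soc. Math. Fr. **153** (2017); arXiv:1006.5523.

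[17] C. L. Pekeris, Proc. Natl. Acad. Sci. USA **41**, 661 (1955).
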